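\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\V}{\mathbb V}
\newcommand{\M}{\mathcal M}
\newcommand{\Mb}{\overline{\mathcal M}}
\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathcal E}
\newcommand{\tE}{\widetilde{\mathcal E}}
\newcommand{\U}{\mathcal U}
\newcommand{\G}{\mathcal G}
\newcommand{\tG}{\widetilde{\mathcal G}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\ct}{\mathrm{ct}}
\newcommand{\rt}{\mathrm{rt}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sym}{Sym}

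\begin{document}

\title{Genus two Gromov--Witten classes with arbitrary targets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the conjecture of Levine--Pandharipande that Gromov--Witten classes
are tautological. For every smooth projective target, we prove it for genus two
descendent classes with any number of even insertions, in all codimensions below
$7000$. The same holds in every codimension if the central $L$-values of level
one eigenforms of weight divisible by four are nonzero. A boundary criterion for
tautological classes in genus two is also obtained.
\end{abstract}

\maketitle

\section{Introduction}

The Gromov--Witten theory of a smooth complex projective variety $X$ produces
cohomology classes on the moduli spaces $\Mb_{g,n}$. Levine--Pandharipande
(\cite{LP}, see also \cite{ABPZ,MR}) conjectured that these classes are always
tautological. This is known for toric and homogeneous varieties by localization
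(\cite{GP1}), for varieties with semisimple quantum cohomology by Teleman
(\cite{Te}), for curves by Janda (\cite{Ja}), and for complete intersections in
projective space by Arg\"uz--Bousseau--Pandharipande--Zvonkine (\cite{ABPZ}).
Maulik--Ranganathan (\cite{MR}) proved it for many targets that degenerate into
elementary pieces. Each of these results uses special properties of $X$. Some
geometric input is necessary, since Pandharipande--Zvonkine (\cite{PZ})
constructed cohomological field theories with non-tautological values.

For an arbitrary target and insertions of even degree, for example algebraic
insertions, the first open case is genus two. Indeed, Petersen (\cite{Pe1,Pe3})
showed that all even cohomology is tautological on $\Mb_{1,n}$, and on
$\Mb_{2,n}$ for $n<20$, whereas Graber--Pandharipande (\cite{GP2}) found a
non-tautological algebraic class on $\Mb_{2,20}$. In this paper we treat genus
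two with no hypothesis on $X$ (cf.\ Theorem \ref{T main}).

We now fix notation and state the results. Cohomology has rational coefficients
unless otherwise indicated. For $\beta\in H_2(X;\Z)$ and homogeneous classes
$\gamma_1,\dots,\gamma_n\in H^*(X)$, set
\[
\Omega_{g,\beta}(\tau_{a_1}\gamma_1,\dots,\tau_{a_n}\gamma_n)
:=\rho_*\Big(\prod_{i=1}^n\psi_i^{a_i}\,\ev_i^*\gamma_i
\cap[\Mb_{g,n}(X,\beta)]^\vir\Big)\in H^*(\Mb_{g,n}),
\]
where $\rho$ is the stabilization map. We omit the symbol $\tau_0$. The number
of $\gamma_i$ of odd degree is denoted by $s$. The degree of the class above has
the parity of $s$.

The first result is a divisibility property in genus one. Let $p$ be an odd
prime, let $\E$ be the universal elliptic curve over the modular curve $Y(p)$,
and let $\hat\phi\colon\E\to\tE$ be an isogeny of degree $p$. A class
$\Omega_{1,\beta}(\gamma_1,\dots,\gamma_n)$ of degree $D$ induces a class
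$\Xi_\E\in H^D(\E^n)$ on the fiber power, see \eqref{E Xi}.

\begin{theorem}[see Theorem \ref{T div}]
Suppose $s$ is odd. When $p\gg1$, the class $p^{(D+s)/2}\,\Xi_\E$ is the
pullback under $\hat\phi$ of a $p$-integral class on $\tE^n$.
\end{theorem}

The second result concerns $\Mb_{2,n}$ alone. For $I\subseteq\{1,\dots,n\}$, let
\[
\xi_I\colon\Mb_{1,I\cup\{\bullet\}}\times\Mb_{1,I^c\cup\{\bullet\}}\to\Mb_{2,n}
\]
be the gluing map. If $\Omega$ is tautological, then $\xi_I^*\Omega$ has no
K\"unneth component in $H^{\rm odd}\otimes H^{\rm odd}$. This is the test used
in \cite{GP2}. We prove the converse, subject to the following condition on an
integer $K$:
\begin{itemize}
\item[$(\mathrm N_K)$] $L(F,k/2)\ne0$ for every cuspidal Hecke eigenform $F$ for
$\SL_2(\Z)$ whose weight $k$ is divisible by $4$ and is at most $K$.
\end{itemize}
Conrey--Farmer (\cite{CF}) deduced this nonvanishing, weight by weight, from
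Maeda's conjecture. By the computations of Ghitza--McAndrew (\cite{GM}, see also
\cite[\S2]{Pe2}), $(\mathrm N_K)$ is therefore a theorem for $K<14000$.

\begin{theorem}[see Theorem \ref{T criterion}]
Let $d$ be even and assume $(\mathrm N_K)$ for $K=\min(d,n+4)$. A class
$\Omega\in H^d(\Mb_{2,n})$ is tautological if and only if no $\xi_I^*\Omega$ has
a component in $H^{\rm odd}\otimes H^{\rm odd}$.
\end{theorem}

Combining the two gives the main result.

\begin{theorem}[see Theorem \ref{T main}]
Let $X$ be any smooth complex projective variety. Suppose that all $\gamma_i$
have even degree, or more generally that $s$ is even and $s\le14$. Let $d$ be
the degree of
\[
\Omega=\Omega_{2,\beta}(\tau_{a_1}\gamma_1,\dots,\tau_{a_n}\gamma_n).
\]
Then $\Omega$ is tautological whenever $\min(d,n+4)<14000$. For arbitrary $d$
and $n$, its restriction to the locus $\M_{2,n}^\rt$ of curves with rational
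tails is tautological, and $\Omega$ itself is tautological if $(\mathrm N_K)$
holds for $K=\min(d,n+4)$.
\end{theorem}

This does not settle the whole conjecture in genus two. Classes of odd degree
and classes with sixteen or more odd insertions are not covered, and beyond the
numerical range the statement on $\Mb_{2,n}$ is conditional.

Several ideas come from earlier work. Cyclic symmetries of prime order of the
domain curve underlie Fukaya's quantum Steenrod operations (\cite{Fu}). The
relation between cyclic covers and Adams operations in the orbifold
Riemann--Roch formula is central to the work of Givental--Tonita (\cite{GT}).
Our detection of cusp forms modulo $p$ is in the spirit of Ash--Stevens
(\cite{AS}). In genus two we rely on Petersen's description (\cite{Pe2,Pe3}) of
the cohomology of the compact type locus, which continues the work of
Petersen--Tommasi (\cite{PT}). What we add to that description is Proposition
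\ref{P kernel}.

The plan of the paper is as follows. In \S\ref{S one} we prove the divisibility
theorem and deduce the genus one vanishing needed later. In \S\ref{S two} we
prove the boundary criterion by intersecting Humbert surfaces. The main result
is obtained in \S\ref{S main}.

\section{Genus one classes and cyclic covers}\label{S one}

In this section we fix $X$, $\beta$ and $\gamma_1,\dots,\gamma_n$, with $s$ odd.
We state the divisibility theorem in \S\ref{SS setup} and prove it in
\S\ref{SS proof-div}. In \S\ref{SS vanishing} we derive a vanishing result.

\subsection{Setup and the divisibility theorem}\label{SS setup}

\subsubsection{Graph spaces}
Let $\E\to B$ be a family of elliptic curves with $B$ \'etale over $\M_{1,1}$.
Denote by $\G_{n,\beta}(\E)$ the stack of tuples $(b,C,x_1,\dots,x_n,f,c)$,
where
\begin{itemize}
\item $(C,x_1,\dots,x_n,f)$ is a stable map in $\Mb_{1,n}(X,\beta)$;
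\item $b\in B$, and $c\colon C\to\E_b$ is a morphism of degree one.
\end{itemize}
Thus $C$ is a copy of $\E_b$ with trees of rational curves attached, which we
call tails. The stack is proper over $B$, and
\begin{equation}\label{E graph}
\G_{n,\beta}(\E)=\rho^{-1}(\M_{1,n}^\ct)\times_{\M_{1,1}}\E,
\end{equation}
the second projection being $c(x_1)$. We use the obstruction theory
$(R\pi_*f^*T_X)^\vee$ relative to the smooth Artin stack of tuples
$(b,C,x_1,\dots,x_n,c)$. So the virtual class is the smooth pullback of that of
$\Mb_{1,n}(X,\beta)$. The virtual tangent complex relative to $B$ is
$R\pi_*\mathcal K$, where
\begin{equation}\label{E K}
\mathcal K=\mathrm{Cone}\Big(R\mathcal Hom\big(\Omega_\pi({\textstyle\sum}x_i),
\mathcal O\big)\to c^*T_{\E/B}\oplus f^*T_X\Big).
\end{equation}
The rank of $R\pi_*\mathcal K$ is $v:=\int_\beta c_1(X)+n$. Define
\begin{equation}\label{E Xi}
\Xi_\E:=\big(c(x_1),\dots,c(x_n)\big)_*
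\Big(\prod_i\ev_i^*\gamma_i\cap[\G_{n,\beta}(\E)]^\vir\Big)\in H^D(\E^n),
\end{equation}
where
\begin{equation}\label{E D}
D=\sum_i\deg\gamma_i-2v+2n .
\end{equation}
This $D$ is also the degree of $\Omega_{1,\beta}(\gamma_1,\dots,\gamma_n)$, and
it is odd. The class $\Xi_\E$ is the pullback of $\Xi_\U$, where
$\U\to\M_{1,1}$ is the universal elliptic curve.

\subsubsection{Isogenies}
Now let $p$ be an odd prime and $B=Y(p)=\Gamma(p)\backslash\mathfrak H$. Let
$\E\to B$ be the universal curve and $\hat\phi\colon\E\to\tE$ its quotient by a
subgroup of order $p$. The dual isogeny $\phi\colon\tE\to\E$ has kernel
generated by a section $t$ of order $p$. We keep the names $\phi,\hat\phi$ for
the induced maps of fiber powers. A rational cohomology class is called
\emph{$p$-integral} if it comes from cohomology with coefficients in
$\Z_{(p)}$.

\begin{theorem}\label{T div}
For every sufficiently large prime $p$ there is a $p$-integral class
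$\eta\in H^D(\tE^n)$ such that $p^{(D+s)/2}\,\Xi_\E=\hat\phi^*\eta$.
\end{theorem}

The idea is to realize maps of class $\beta$ as fixed points among maps of class
$p\beta$. The class $\eta$ will be the leading term of the trace of $t$ on an
integral $K$-theory class.

\subsection{Proof of Theorem \ref{T div}}\label{SS proof-div}

Let $m$ be a common multiple of the orders of all automorphism groups of points
of $\Mb_{1,n}(X,\beta)$. We assume that $p$ is prime to $m$ and to the order of
the torsion subgroup of $H_2(X;\Z)$. Put $\zeta=e^{2\pi\sqrt{-1}/p}$.

\subsubsection{Fixed loci}
Write $\G=\G_{n,\beta}(\E)$ and $\tG=\G_{pn,p\beta}(\tE)$. Label the markings of
$\tG$ by $x_{i,j}$, with $1\le i\le n$ and $j\in\Z/p$. The group
\[
H=\langle t\rangle\times A,\qquad A=(\Z/p)^n,
\]
acts on $\tG$ and on its obstruction theory. Here $t$ translates $c$, and the
$i$-th factor of $A$ cyclically permutes the markings $x_{i,j}$. The map
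\[
\Sigma\colon\tG\to W:=\tE^n,\qquad
\Sigma=\Big(\sum_{j\in\Z/p}c(x_{i,j})\Big)_{1\le i\le n},
\]
is proper. It is $H$-invariant because $pt=0$.

For $h=(t,\sigma)\in H$, the part of the inertia stack of $[\tG/H]$ lying over
$h$ is $[\tG^h/H]$. Here $\tG^h$ parametrizes objects of $\tG$ together with an
automorphism $u$ of the domain such that
\[
f\circ u=f,\qquad c\circ u=c+t,\qquad u(x_{i,j})=x_{i,j+\sigma_i}.
\]
Let $F_h\subseteq\tG^h$ be the open and closed substack on which $u^p=1$.

\begin{lemma}\label{L fixed}
If some $\sigma_i$ is zero, then $\tG^h$ is empty. If all $\sigma_i$ are
nonzero, then:
\begin{enumerate}
\item $u^{pm}=1$ at every point of $\tG^h$;
\item $F_h\cong\G\times_{\E^n}\tE^n$, and $[F_h]^\vir$ is the pullback of
$[\G]^\vir$ under this \'etale cover of degree $p^n$;
\item on $F_h$, each eigenvalue $\zeta,\dots,\zeta^{p-1}$ of $u$ has virtual
multiplicity $v$ in the virtual normal bundle;
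\item $\Sigma|_{F_h}$ is the composition
$F_h\to\G\to\E^n\xrightarrow{\hat\phi}\tE^n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $u$ covers a nontrivial translation, it fixes no marking. This proves the
first assertion.

Assume that all $\sigma_i\neq0$. Then $u$ permutes the tails in orbits of length
$p$, and for each $i$ the points $c(x_{i,j})$ are distinct. The map on the
elliptic component descends to $\E_b$, together with the markings lying on that
component. Attach to $\E_b$ one tail from each orbit. We get an $n$-pointed
stable map whose class $\beta'$ satisfies $p\beta'=p\beta$, so $\beta'=\beta$.
Hence the automorphism group of each tail, as a pointed map, has order dividing
$m$. The automorphism $u^p$ is the identity on the elliptic component and fixes
all markings. This gives (1).

If $u^p=1$, then $\langle u\rangle$ acts freely on $C$, the quotient
$\bar C=C/\langle u\rangle$ defines an object of $\G$, and
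$C=\bar C\times_{\E_b}\tE_b$. Conversely, an object of $\G$ pulls back to an
object of $F_h$ once a lift $x_{i,0}$ of each marking is chosen. These
constructions work in families and are inverse to each other.

The complex \eqref{E K} and the obstruction theory are compatible with the
\'etale cover $C\to\bar C$. The direct image of $\mathcal O_C$ is a sum of line
bundles $L_\chi$, indexed by the characters of $\langle u\rangle$. Each has
degree zero on every component, and $L_1=\mathcal O$. So the $\chi$-eigenspace
of the virtual tangent complex relative to $B$ is
$R\pi_*(\mathcal K\otimes L_\chi)$, computed on $\bar C$. For $\chi=1$ this is
the deformation theory of $\G$, which completes (2). For every $\chi$ it has
rank $v$ by Riemann--Roch, which is (3).

Finally, as $p$ is odd,
$\sum_jc(x_{i,j})=p\,c(x_{i,0})=\hat\phi\big(\phi(c(x_{i,0}))\big)$. This is
(4).
\end{proof}

\subsubsection{Two equivariant $K$-classes}
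The first class removes the components of $\tG^h$ outside $F_h$. Fix an ample
line bundle $\mathcal O_X(1)$. Let $U$ be the direct image on $\tG$ of a high
power of the relatively ample line bundle
$\omega_\pi(\sum x_{i,j})\otimes f^*\mathcal O_X(3)$. It is an $H$-equivariant
vector bundle, say of rank $R$, on whose fibers the automorphism groups of $\tG$
act faithfully. In terms of its $K$-theoretic Chern roots $z_1,\dots,z_R$, put
\[
P=\prod_{l=1}^R\big(1+z_l^p+z_l^{2p}+\dots+z_l^{(m-1)p}\big)^N,
\qquad N>\dim\tG .
\]
This is an integral polynomial in the exterior powers of $U$.

By Lemma \ref{L fixed}(1), the eigenvalues of $u^p$ on $U$ are $m$-th roots of
unity. If $u^p\ne1$, one of them is not $1$, and $\ch(\tr_uP)$ is the $N$-th
power of a class without constant term. Here and below, $\tr$ is the sum of the
eigenbundles weighted by their eigenvalues. Therefore
\begin{equation}\label{E P}
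\ch(\tr_uP)=
\begin{cases}
m^{RN}+\text{terms of positive degree}&\text{on }F_h,\\
0&\text{on }\tG^h\setminus F_h .
\end{cases}
\end{equation}

The second class carries the insertions. We may multiply each $\gamma_i$ by a
positive integer independent of $p$. So we may assume that
\begin{itemize}
\item if $\gamma_i$ is even, then $\gamma_i=\ch(G_i)$ with $G_i\in K^0(X)$;
\item if $\gamma_i$ is odd, then $\gamma_i\times\epsilon=\ch(G_i)$ with
$G_i\in K^0(X\times S^1)$, where $\epsilon$ generates $H^1(S^1;\Z)$.
\end{itemize}
These are topological $K$-groups. The external power $G_i^{\boxtimes p}$ is a
$\Z/p$-equivariant class. On the diagonal, the trace of any generator on it is
the Adams operation $\Psi^pG_i$ (\cite{At}). In the even case let
$J_i=G_i^{\boxtimes p}\in K^0_{\Z/p}(X^p)$. In the odd case restrict
$G_i^{\boxtimes p}$ to $X^p\times S^1$, with $S^1$ embedded diagonally, and
integrate over $S^1$ to get $J_i\in K^1_{\Z/p}(X^p)$. In both cases the trace
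has Chern character $p^{\lceil\deg\gamma_i/2\rceil}\gamma_i$.

Let $H$ act on $X^{pn}$ through $A$, and put
$J=J_1\boxtimes\dots\boxtimes J_n\in K^1_H(X^{pn})$. If all $\sigma_i\neq0$, the
fixed locus of $h$ is $X^n$, and
\begin{equation}\label{E J}
\ch(\tr_hJ)=p^{(s+\sum\deg\gamma_i)/2}\,\gamma_1\times\dots\times\gamma_n .
\end{equation}

\subsubsection{The trace formula}
We use the following form of Riemann--Roch. Let $\mathcal N$ be a separated
Deligne--Mumford quotient stack with quasi-projective coarse space, and let
$I\mathcal N$ be its inertia stack. To\"en's transformation
$\tau\colon G_0(\mathcal N)\to H^{\rm BM}_*(I\mathcal N;\C)$ commutes with
proper pushforward, representable or not (\cite{To}). If $\mathcal N$ has a
perfect obstruction theory with a global resolution, then for every virtual
vector bundle $\alpha$,
\begin{equation}\label{E RR}
\tau(\alpha\otimes\mathcal O^\vir)=
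\frac{\ch(\tr\alpha)\,\td(T^\vir_{I\mathcal N})}
{\ch\big(\tr\lambda_{-1}(N^\vir)^\vee\big)}\cap[I\mathcal N]^\vir .
\end{equation}
Here $[I\mathcal N]^\vir$ and $N^\vir$ are defined by the fixed and the moving
parts of the obstruction theory. See Ravi--Sreedhar \cite[Corollary 1.4]{RS},
and Tonita \cite{Ton} for the numerical version. The hypotheses hold for
$[\tG/H]$, as they do for all spaces of stable maps to projective targets.

Push $P\otimes\mathcal O^\vir$ forward along the proper equivariant map
$(\ev,\Sigma)\colon\tG\to X^{pn}\times W$. The target is a smooth variety, so
the result defines a class $\kappa$ in its equivariant topological $K$-theory.
Integrating over the compact complex manifold $X^{pn}$, we obtain
\[
\mathcal I:=(\pr_W)_!(J\otimes\kappa)\in K^1_H(W)=K^1(W)\otimes R(H).
\]
No denominators occur in this construction.

The Lefschetz formula of Atiyah--Segal (\cite{ASe}) and \eqref{E RR} for the
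smooth stack $[X^{pn}\times W/H]$ give
\[
\td(W)\ch(\tr_h\mathcal I)=(\pr_W)_*\big(\ch(\tr_hJ)\cap\tau(\kappa)_h\big),
\]
where $\tau(\kappa)_h$ is the component over $h$. By covariance of $\tau$, we
may compute the right side on $\tG^h$ using \eqref{E RR}. It is zero if some
$\sigma_i=0$. Otherwise only $F_h$ contributes, by \eqref{E P}. By Lemma
\ref{L fixed}(3), the denominator in \eqref{E RR} has constant term
$\prod_{j=1}^{p-1}(1-\zeta^j)^v=p^v$. Using Lemma \ref{L fixed}(2), (4) and
\eqref{E J}, we see that $\ch(\tr_h\mathcal I)$ has no terms of degree below
$D$, and that its term of degree $D$ is
\[
m^{RN}\,p^{(s+\sum\deg\gamma_i)/2}\,p^{-v}\,p^n\,\hat\phi_*\Xi_\E
=m^{RN}p^{(D+s)/2}\,\hat\phi_*\Xi_\E .
\]
The equality is \eqref{E D}.

Now take the $A$-invariant part
$\mathcal I^A\in K^1(W)\otimes R(\langle t\rangle)$. We have
$\tr_t\mathcal I^A=p^{-n}\sum_{\sigma\in A}\tr_{(t,\sigma)}\mathcal I$, and
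$(p-1)^n$ of the summands contribute. So the class
$\tr_t\mathcal I^A\in K^1(W)\otimes\Z[\zeta]$ satisfies
\begin{equation}\label{E trace}
\big[\ch(\tr_t\mathcal I^A)\big]_{D}=m^{RN}(p-1)^n\,\eta,
\qquad\text{where }\eta:=p^{(D+s)/2-n}\,\hat\phi_*\Xi_\E .
\end{equation}

\subsubsection{Integrality}
\begin{lemma}\label{L integral}
Every homogeneous component of the Chern character of a class in $K^1(W)$ is
integral.
\end{lemma}

\begin{proof}
Up to homotopy, $W$ is a bundle over a finite wedge of circles whose fiber $W_0$
is a torus. The Chern character identifies $K^*(W_0)$ with $H^*(W_0;\Z)$. The
monodromy group is Zariski dense in $\SL_2$, so $H^{\rm odd}(W_0;\Z)$ has no
nonzero invariants. Hence every class of $K^1(W)$ comes from $K^1(W,W_0)$. By
the suspension isomorphism this group is a sum of copies of $K^0(W_0)$, where
the Chern character is integral.
\end{proof}

Choose a $\Z$-linear map $\Z[\zeta]\to\Z$ sending $1$ to $1$, and apply it to
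\eqref{E trace}. Since $\eta$ is rational and $m^{RN}(p-1)^n$ is prime to $p$,
Lemma \ref{L integral} shows that $\eta$ is $p$-integral. On rational cohomology
$\hat\phi^*$ is an isomorphism and $\hat\phi_*\hat\phi^*=p^n$. Therefore
$\hat\phi^*\eta=p^{(D+s)/2}\,\Xi_\E$. Theorem \ref{T div} follows.\qed

\subsection{A vanishing result}\label{SS vanishing}

We need a lemma on group cohomology. Let
$T=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$.

\begin{lemma}\label{L cocycle}
Let $k\ge3$ and $L=\Sym^k\Z^2$. Let $z\colon\SL_2(\Z)\to L$ be a cocycle with
$z(T)=0$. Suppose that for infinitely many primes $p$ there is $j\geq1$ such
that $z(\Gamma(p^j))$ does not span $L/pL$. Then $z$ is a coboundary over $\Q$.
\end{lemma}

\begin{proof}
Take such a prime $p>k$ and let $\bar z$ be the reduction of $z$. For $j\ge1$,
the restriction of $\bar z$ to $\Gamma(p^j)$ is a homomorphism, equivariant for
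conjugation by $\SL_2(\Z)$. As $L/pL$ is irreducible, this homomorphism is zero
or surjective. By hypothesis it is zero for some $j$. If it is zero on
$\Gamma(p^{j+1})$, then it is zero on $\Gamma(p^j)$, because the index $p^3$ is
smaller than $|L/pL|$. So $\bar z$ factors through $\SL_2(\mathbb F_p)$.

There it vanishes on the Sylow $p$-subgroup generated by $T$, so it is a
coboundary. Thus the class of $z$ in the finitely generated group
$H^1(\SL_2(\Z),L)$ is divisible by infinitely many primes, and it is torsion.
\end{proof}

Let $V=H^1(E;\Z)$ for an elliptic curve $E$. Since $-1$ acts on $H^q(E^l)$ by
$(-1)^q$, we have, for odd $q$,
\[
H^q(\U^l)=H^1\big(\SL_2(\Z),\Lambda^{q-1}(V_\Q^{\oplus l})\big).
\]
By the Eichler--Shimura isomorphism, the part of weight $q$ is the parabolic
cohomology, which is the image of $H^q_c(\U^l)$. We call its elements
\emph{pure}. The parabolic cohomology of $\Sym^kV_\Q$ vanishes for $k<10$.

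Let $\nu\colon\M_{1,n}^\ct\to\U^{n-1}$ be the proper birational map that
contracts the tails and takes the image of the first marking as origin. Write
$\Omega=\Omega_{1,\beta}(\gamma_1,\dots,\gamma_n)$. By \eqref{E graph} and
smooth base change,
\begin{equation}\label{E Xi-Omega}
\Xi_\U=\mathrm{diff}^*\,\nu_*\big(\Omega|_{\M_{1,n}^\ct}\big),
\end{equation}
where $\mathrm{diff}\colon\U^n\to\U^{n-1}$ subtracts the first coordinate from
the others. In particular $\Xi_\U$ is pure.

\begin{lemma}\label{L Xi}
If $s\le7$, then $\Xi_\U=0$.
\end{lemma}

\begin{proof}
Suppose not. Then there is an $\SL_2$-equivariant map
$\varpi\colon\Lambda^{D-1}(V^{\oplus n})\to\Sym^kV$, defined over $\Z$, with
$\varpi_*\Xi_\U\ne0$. This class is parabolic, so $k\ge10$. After multiplying
$\varpi$ by an integer, we can represent the class by an integral cocycle $z$
with $z(T)=0$.

Let $p\gg1$. The image of $\hat\phi^*$ on the integral $H^1$ of a fiber is a
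sublattice $V'\subset V$ of index $p$. Choose a basis $v_1,v_2$ of $V$ with
$V'=\delta V$, where $\delta=\mathrm{diag}(1,p)$. Comparing the actions of
scalar matrices gives $\varpi\circ\delta=p^{(D-1-k)/2}\,\delta\circ\varpi$.
Hence
\[
\varpi\big(\Lambda^{D-1}(V'^{\oplus n})\big)\subseteq p^{(D-1-k)/2}\Sym^kV'.
\]
By Theorem \ref{T div} we can therefore write $z|_{\Gamma(p)}=z'+\partial y$,
where $y\in\Sym^kV_\Q$ and $z'$ takes values in
$p^{-(k+1+s)/2}\Sym^kV'\otimes\Z_{(p)}$.

The coefficient of $v_2^k$ in every value of $z'$ is divisible by
$p^{(k-1-s)/2}$, hence by $p$. For $j\gg1$, all values of $\partial y$ on
$\Gamma(p^j)$ are divisible by $p$. So $z(\Gamma(p^j))$ lies in a hyperplane
modulo $p$. This contradicts Lemma \ref{L cocycle}.
\end{proof}

\begin{prop}\label{P vanishing}
If $s\in\{1,3,5,7\}$, then $\Omega_{1,\beta}(\gamma_1,\dots,\gamma_n)=0$.
\end{prop}

\begin{proof}
We use induction on $n$, for all $\beta$ and all insertions at once. The case
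$n=1$ is clear, as $\Mb_{1,1}$ has no odd cohomology.

We first show that $\Omega$ pulls back to zero on each boundary divisor. This is
clear for $\Mb_{0,n+2}$. For a divisor with a rational tail, use the splitting
axiom (\cite{Be}). A nonzero genus zero factor has an even number of odd
insertions. So if the class at the node is odd, the tail carries at least one
odd $\gamma_i$. The genus one factor thus has an odd number, at most $s$, of odd
insertions. It has fewer than $n$ markings, so it vanishes.

By \cite[Corollaire 8.2.8]{De}, the kernel of
$H^*(\Mb_{1,n})\to H^*(\M_{1,n})$ is spanned by pushforwards from the boundary.
Hence, for a class $\alpha$ of odd degree, $\int\Omega\cup\alpha$ depends only
on $\alpha|_{\M_{1,n}}$. The class $\nu_*(\alpha|_{\M_{1,n}^\ct})$ is pure, so
it lifts to $\alpha'\in H^*_c(\U^{n-1})$. The extension of $\nu^*\alpha'$ by
zero agrees with $\alpha$ on $\M_{1,n}$. Consequently
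\[
\int_{\Mb_{1,n}}\Omega\cup\alpha
=\int_{\U^{n-1}}\nu_*\big(\Omega|_{\M_{1,n}^\ct}\big)\cup\alpha' .
\]
The map $\mathrm{diff}$ has a section, so the right side vanishes by
\eqref{E Xi-Omega} and Lemma \ref{L Xi}. Poincar\'e duality gives $\Omega=0$.
\end{proof}

\section{Tautological classes in genus two}\label{S two}

In this section we prove the boundary criterion. We recall Petersen's results in
\S\ref{SS Petersen}, compute a restriction map in \S\ref{SS Humbert}, and finish
the proof in \S\ref{SS proof-criterion}. The precise statement is the following.

\begin{theorem}\label{T criterion}
Let $d$ be even and let $\Omega\in H^d(\Mb_{2,n})$. Suppose that no
$\xi_I^*\Omega$ has a component in $H^{\rm odd}\otimes H^{\rm odd}$. Then the
restriction of $\Omega$ to $\M_{2,n}^\rt$ is tautological. If moreover
$(\mathrm N_K)$ holds for $K=\min(d,n+4)$, then $\Omega$ is tautological.
\end{theorem}

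Tautological classes satisfy the hypothesis, because their boundary pullbacks
have tautological K\"unneth decompositions (\cite{GP2}).

\subsection{Cohomology of the compact type locus}\label{SS Petersen}

Identify $\M_2^\ct$ with $\A_2$. Let $i\colon Z=\Sym^2\M_{1,1}\to\A_2$ be the
locus of products. Let $\V_{a,b}$, for $a\ge b\ge0$, be the symplectic local
systems on $\A_2$. Denote by $S_k$ the space of cusp forms of weight $k$ for
$\SL_2(\Z)$, and put $s_k=\dim S_k$.

Let $\mu\colon\M_{2,n}^\ct\to\A_2$ be the forgetful map. Its Leray filtration is
denoted by $L^\bullet$. Put
\[
Y=\bigsqcup_IY_I,\qquad
Y_I=\M^\ct_{1,I\cup\{\bullet\}}\times\M^\ct_{1,I^c\cup\{\bullet\}},
\]
and let $\mu'\colon Y\to Z$ be the natural map. We use the following facts.

\begin{enumerate}
\item[(P1)] (\cite[Theorem 2.1]{Pe3}) The Leray spectral sequence of $\mu$
degenerates, compatibly with mixed Hodge structures. We have
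$R^q\mu_*\Q=\mathsf A^q\oplus i_*\mathsf B^q$, where $\mathsf A^q$ and
$\mathsf B^q$ are sums of Tate twists of symplectic local systems on $\A_2$ and
$Z$, of weight $q$. For odd $q$ these sheaves have no cohomology, because of the
hyperelliptic involution.

\item[(P2)] (\cite[\S3.1]{Pe3}) The map $i^*R^q\mu_*\Q\to R^q\mu'_*\Q$ is split
injective.

\item[(P3)] (\cite[\S3.1]{Pe3}) Every element of $H^0(\A_2,R^d\mu_*\Q)$ is
represented by a tautological class. Every element of the image of the Gysin map
$H^0(Z,i^*\mathsf A^{d-2})\to H^2(\A_2,\mathsf A^{d-2})$ is represented by a
tautological class in $L^2$.

\item[(P4)] (\cite{Pe3}, see Remark 3.5 there) For even $a\ne2$, the Gysin map
$H^0(Z,i^*\V_{a,a})\to H^2(\A_2,\V_{a,a})$ has one-dimensional image.

\item[(P5)] (\cite[Theorem 2.1]{Pe2} and Poincar\'e duality) Let
$(a,b)\ne(0,0)$. Then $H^j(\A_2,\V_{a,b})=0$ for $j>4$. Both
$H^2(\A_2,\V_{a,b})$ and the lowest weight part
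$W_{a+b+4}H^4(\A_2,\V_{a,b})$ vanish unless $a=b$ is even. In that case the
first has dimension $s_{2a+4}$. The dimension of the second is the number of
normalized eigenforms in $S_{2a+4}$ whose central $L$-value is zero. With
trivial coefficients, the cohomology of $\A_2$ is one-dimensional in degrees $0$
and $2$, and zero otherwise.
\end{enumerate}

\subsection{Restriction to the locus of products}\label{SS Humbert}

\begin{prop}\label{P kernel}
For all $(a,b)$, the kernel of
$i^*\colon H^2(\A_2,\V_{a,b})\to H^2(Z,i^*\V_{a,b})$ is the image of the Gysin
map.
\end{prop}

The Gysin image lies in the kernel, since the normal bundle of $Z$ has its Chern
class in $H^2(Z)=0$. By (P4) and (P5), it remains to treat even $a=b\geq4$, and
to show in this case that
\begin{equation}\label{E rank}
\operatorname{rank}i^*\ \ge\ s_{2a+4}-1 .
\end{equation}
We do this with Humbert surfaces (\cite[Chapter IX]{vdG}), equipped with
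coefficients as in Funke--Millson (\cite{FM}).

\subsubsection{Humbert surfaces with coefficients}
Write a point of the Siegel space $\mathfrak H_2$ as
$\left(\begin{smallmatrix}\tau_1&\tau_2\\ \tau_2&\tau_3\end{smallmatrix}\right)$.
Let $\Lambda=\Z e\oplus\Lambda_0$, where $\Lambda_0$ is the lattice of integral
$2\times2$ matrices $M=(m_{ij})$. To $w=re+M$ attach the singular relation
\[
r\tau_2+m_{11}\tau_1+m_{12}-m_{21}(\tau_1\tau_3-\tau_2^2)-m_{22}\tau_3=0 ,
\]
of discriminant $\Delta(w)=r^2+4\det M$. When $\Delta(w)>0$, it defines a smooth
divisor $\mathcal D_w\subset\mathfrak H_2$. The group $\mathrm{Sp}_4(\Z)$ acts
on $(\Lambda,\Delta)$ and permutes these divisors accordingly.

The representation $\Lambda_\Q$ is $\V_{1,1}$, and
\[
\V_{a,a}=\Sym^a\Lambda_\Q\big/\,Q\cdot\Sym^{a-2}\Lambda_\Q ,
\]
where $Q=e^2+Q_0\in\Sym^2\Lambda_\Q$ is dual to $\Delta$ and
$Q_0\in\Sym^2\Lambda_{0,\Q}$. For each $l>0$, the locally finite invariant sum
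\[
h_l=\sum_{\Delta(w)=l}[\mathcal D_w]\otimes w^a
\]
defines a class in $H^2(\A_2,\V_{a,a})$.

We pull $h_l$ back to $\M_{1,1}^2$, which is uniformized by
$\mathcal D_e=\{\tau_2=0\}$. The terms with $M=0$ contribute multiples of the
Chern class of the normal bundle, which is zero. If $M\ne0$ and $\det M\le0$,
then $\mathcal D_w$ does not meet $\mathcal D_e$. If $\det M>0$, they meet
transversally along the graph $C_M=\{\tau_3=M\tau_1\}$. Thus
\begin{equation}\label{E restriction}
h_l|_{\M_{1,1}^2}=\sum_{\substack{r^2+4\det M=l\\ \det M>0}}
[C_M]\otimes(re+M)^a .
\end{equation}

\subsubsection{Two components of the restriction}
The group $\SL_2\times\SL_2$ fixes $e$ and acts on $\Lambda_0$ by left and right
multiplication. Using the relation $e^2=-Q_0$, we have
\[
\V_{a,a}=\Sym^a\Lambda_{0,\Q}\oplus e\Sym^{a-1}\Lambda_{0,\Q},\qquad
\Sym^a\Lambda_{0,\Q}=\bigoplus_{j=0}^{a/2}Q_0^j\,\mathcal H^{a-2j}.
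\]
Here $\mathcal H^k\cong\Sym^k\boxtimes\Sym^k$ is the space of harmonic tensors.
Let $\pr_0$ and $\pr_1$ be the projections of $\V_{a,a}$ to $\mathcal H^a$ and
$\mathcal H^{a-2}$. Let $[M^k]\in\mathcal H^k$ be the harmonic part of the
symmetric tensor $M^k$. Up to a nonzero constant, it is the endomorphism
$\Sym^kM$.

Since $\mathcal H^{a-2}$ occurs once in $\Sym^a\Lambda_{0,\Q}$, there is a
constant $c_a$ with $\pr_1(M^a)=c_a\det M\cdot[M^{a-2}]$. The binomial expansion
gives
\begin{equation}\label{E projections}
\pr_0(re+M)^a=[M^a],\qquad
\pr_1(re+M)^a=\Big(c_a\det M-\binom a2r^2\Big)[M^{a-2}].
\end{equation}

For $j\geq1$, the class
\[
T_j=\sum_{\det M=j}[C_M]\otimes[M^k]\in H^2(\M_{1,1}^2,\mathcal H^k)
\]
is the class of the $j$-th Hecke correspondence in weight $k+2$, up to a nonzero
constant independent of $j$. So to each $F=\sum a_F(j)q^j\in S_{k+2}$ we can
attach, linearly in $F$, a complex linear form $\ell_F$ with
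$\ell_F(T_j)=a_F(j)$ for all $j$. For a normalized eigenform, $\ell_F$ is a
multiple of the pairing with $\omega_F\boxtimes\bar\omega_F$, where $\omega_F$
is a compactly supported lift of the Eichler--Shimura class.

\subsubsection{Proof of Proposition \ref{P kernel}}
For $(F,G)\in S_{a+2}\oplus S_a$, consider the linear form
\[
\ell_{F,G}(\alpha)=(\ell_F\circ\pr_0+\ell_G\circ\pr_1)(\alpha|_{\M_{1,1}^2})
\]
on $H^2(\A_2,\V_{a,a})$. It factors through $i^*$. Put
$\theta=\sum_{r\in\Z}q^{r^2/4}$, and let a prime denote $q\,d/dq$. By
\eqref{E restriction} and \eqref{E projections},
\[
\sum_{l>0}\ell_{F,G}(h_l)\,q^{l/4}=(F+c_aG')\,\theta-4\binom a2\,G\,\theta' .
\]

Suppose that $\ell_{F,G}=0$. We use a Wronskian argument familiar from Jacobi
forms of index one (\cite{EZ}). Write $\theta=\theta_0+\theta_1$ according to
the parity of $r$. Separating the exponents in $\Z$ from those in $\Z+\frac14$
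gives
\[
(F+c_aG')\,\theta_j-4\binom a2\,G\,\theta_j'=0,\qquad j=0,1 .
\]
Since $\theta_0\theta_1'-\theta_0'\theta_1=\frac12q^{1/4}+\cdots$ is nonzero, we
get $G=0$ and then $F=0$.

Hence $\operatorname{rank}i^*\ge s_{a+2}+s_a$. Finally
$s_{a+2}+s_a=s_{2a+4}-1$ for even $a\ge4$. Indeed, this holds for
$a=4,6,\dots,14$, and both sides increase by $2$ when $a$ increases by $12$.
This proves \eqref{E rank} and the proposition.\qed

\subsection{Proof of Theorem \ref{T criterion}}\label{SS proof-criterion}

We may subtract tautological classes from $\Omega$ without changing the
hypothesis. Write $\Omega^\ct$ for the restriction of $\Omega$ to
$\M_{2,n}^\ct$. Since $d$ is even, (P1) shows that only the even steps of the
Leray filtration of $H^d$ have nonzero graded pieces. By (P3) we may assume that
$\Omega^\ct\in L^2$. Let
\[
\omega\in H^2(\A_2,R^{d-2}\mu_*\Q)
=H^2(\A_2,\mathsf A^{d-2})\oplus H^2(Z,\mathsf B^{d-2})
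\]
be its image.

Consider the Leray spectral sequence of $\M_{1,l}^\ct\to\M_{1,1}$. The elliptic
involution kills the contribution of the odd cohomology of the fiber. So the
even cohomology of $\M_{1,l}^\ct$ is the $H^0$ term, and the odd cohomology is
the $H^1$ term. It follows that the second step of the Leray filtration of
$\mu'$ on $H^d(Y_I)$ is exactly the part $H^{\rm odd}\otimes H^{\rm odd}$.

The pullback of $\Omega^\ct$ to $Y_I$ lies in this step. By hypothesis it also
lies in $H^{\rm even}\otimes H^{\rm even}$, so it is zero. Now (P2) gives
$i^*\omega=0$. Thus the component of $\omega$ in $H^2(Z,\mathsf B^{d-2})$
vanishes. By Proposition \ref{P kernel}, the other component lies in the Gysin
image. Using (P3) again, we may assume that $\Omega^\ct\in L^4$.

The coarse space of $\M_2$ is affine of dimension three, so $L^4$ restricts to
zero on $\M_{2,n}^\rt$. This proves the first assertion.

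The coarse space of $Z$ is an affine surface. Together with (P5), this gives
$L^4=H^4(\A_2,\mathsf A^{d-4})$. The class $\Omega^\ct$ lies in the lowest
weight part, since it extends to $\Mb_{2,n}$. The fiber of $\mu$ over a smooth
curve $C$ is the Fulton--MacPherson space, whose cohomology is a sum of
nonpositive Tate twists of the cohomology of powers $C^j$ with $j\le n$. Hence
$\V_{a,a}$ can occur in $\mathsf A^{d-4}$ only if $2a\le\min(d-4,n)$, that is,
only if $2a+4\le K$. By (P5) and $(\mathrm N_K)$, we conclude that
$\Omega^\ct=0$.

By \cite[Corollaire 8.2.8]{De}, the class $\Omega$ is then the pushforward of a
class in $H^{d-2}(\Mb_{1,n+2})$. All even cohomology of $\Mb_{1,n+2}$ is
tautological (\cite{Pe1}). So $\Omega$ is tautological.\qed

\section{Genus two Gromov--Witten classes}\label{S main}

In this section we combine Proposition \ref{P vanishing} with Theorem
\ref{T criterion}.

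\begin{theorem}\label{T main}
Let $X$ be a smooth complex projective variety, and let
\[
\Omega=\Omega_{2,\beta}(\tau_{a_1}\gamma_1,\dots,\tau_{a_n}\gamma_n)
\in H^d(\Mb_{2,n}).
\]
Suppose that the number $s$ of odd insertions is even and at most $14$. Then:
\begin{enumerate}
\item the restriction of $\Omega$ to $\M_{2,n}^\rt$ is tautological;
\item $\Omega$ is tautological if $(\mathrm N_K)$ holds for $K=\min(d,n+4)$.
\end{enumerate}
In particular, $\Omega$ is tautological whenever $\min(d,n+4)<14000$.
\end{theorem}

\begin{proof}
Let $\{e_\alpha\}$ be a homogeneous basis of $H^*(X)$, with dual basis
$\{e^\alpha\}$. We first remove the descendents. Let $\bar\psi_i$ be the
cotangent line class on $\Mb_{2,n}$. The comparison of $\psi_i$ with
$\rho^*\bar\psi_i$ due to Kontsevich--Manin (\cite{KM}) gives
\begin{align*}
\Omega_{2,\beta}(\dots,\tau_{a+1}\gamma_i,\dots)
={}&\bar\psi_i\cdot\Omega_{2,\beta}(\dots,\tau_a\gamma_i,\dots)\\
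&+\sum_{\substack{\beta_1+\beta_2=\beta\\ \beta_1\ne0}}\sum_\alpha
\pm\langle\tau_a\gamma_i,e_\alpha\rangle_{0,\beta_1}\,
\Omega_{2,\beta_2}(\dots,e^\alpha,\dots).
\end{align*}
In every nonzero term, $e^\alpha$ has the parity of $\gamma_i$. By induction on
$\sum a_i$, the class $\Omega$ is a combination of monomials in the $\bar\psi_i$
times classes without descendents. These classes have the same $n$ and $s$, and
have degree at most $d$. So we may assume that all $a_i=0$.

The splitting axiom (\cite{Be}) now gives
\[
\xi_I^*\Omega=\sum_{\beta_1+\beta_2=\beta}\sum_\alpha\pm\,
\Omega_{1,\beta_1}\big((\gamma_i)_{i\in I},e_\alpha\big)\otimes
\Omega_{1,\beta_2}\big((\gamma_i)_{i\notin I},e^\alpha\big).
\]
Consider a term in $H^{\rm odd}\otimes H^{\rm odd}$. Each of its two factors has
an odd number of odd insertions. The two numbers add up to at most $s+2\le16$,
so one of them is at most $7$. That factor vanishes by Proposition
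\ref{P vanishing}.

Hence no $\xi_I^*\Omega$ has a component in $H^{\rm odd}\otimes H^{\rm odd}$.
The degree $d$ is even because $s$ is even, and Theorem \ref{T criterion}
applies.
\end{proof}

\end{document}
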